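\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\bR{\mathbb{R}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cY{\mathcal{Y}}
\newcommand\sa{\mathsf{a}}
\newcommand\sbb{\mathsf{b}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}
\begin{document}

\title[Diffusion approximation under H\"ormander's condition]
{On diffusion approximation with measurable coefficients
under H\"ormander's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak limits of semimartingales with small jumps are identified as
solutions of It\^o equations whose coefficients are discontinuous,
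or merely measurable, and whose diffusion matrix may degenerate
everywhere. Ellipticity is replaced with H\"ormander's bracket
condition. The proofs rest on a Krylov-type $L_p$ estimate for
arbitrary H\"ormander systems with drift and measurable coefficients.
A walk with measurable jump rates serves as an example.
\end{abstract}

\maketitle

\section{Introduction}

Let $x^n_t$, $n=1,2,\dots$, be $\bR^d$-valued semimartingales with
asymptotically negligible jumps, whose laws on the Skorokhod space
$\cD=\cD([0,\infty),\bR^d)$ converge weakly. If their local drifts
and covariances approach functions $b(t,x)$ and $2a(t,x)$, one
expects the limit to solve
\begin{equation}\label{sde}
x_t=x_0+\int_0^t b(s,x_s)\,ds+\int_0^t\sqrt{2a(s,x_s)}\,dw_s .
\end{equation}
For coefficients continuous in $x$ this is classical (see \cite{JS}).
Krylov and Liptser \cite{KL} proved it for coefficients that are
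discontinuous on a set $G$ of Lebesgue measure zero, provided that
the diffusion is nondegenerate on $G$. Their second theorem requires
the same of suitable images of the process and of pieces of $G$.
In both theorems the point is that $(t,x_t)$ spends no time in $G$.
This comes from Krylov's estimate
\begin{equation}\label{kr}
E\int_0^T f(t,x_t)\,dt\le N\|f\|_{L_q},
\end{equation}
which holds with $q=d+1$ for nondegenerate It\^o processes
(see \cite{Kr}).

This leaves two restrictions. The noise has to act across $G$
directly, and not through the drift or through commutators. Also, the
coefficients have to be continuous almost everywhere. We address both.
Our processes have, asymptotically, generators of the form
\begin{equation}\label{gen}
X_0+\alpha^{ij}X_iX_j+\beta^iX_i ,
\end{equation}
where the smooth vector fields $X_0,\dots,X_m$ satisfy H\"ormander's
condition and $\alpha,\beta$ have no regularity.
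Theorem \ref{thm1} identifies the limit for an arbitrary null set $G$,
if $\alpha$ is nondegenerate on $G$. It contains both theorems of
\cite{KL}, and the bracket condition in it cannot be allowed to fail
on any open set. Theorem \ref{thm2} assumes more uniformity, but no
continuity of $a$ and $b$. It asks for convergence of the coefficients
in measure, on a scale that is a power of the size of the jumps.

The main work is to prove a local form of \eqref{kr}, with some finite
$q$, for the operators \eqref{gen}. For degenerate operators with
measurable $\alpha$ such estimates are very recent. The kinetic case
$X_0=\partial_t+v\cdot\nabla_x$, $X_i=\partial_{v^i}$ was settled in
2026 by Hao and Zhang \cite{HZ} and by a proof due to the AI system
Astra, presented by Loher, Mooney, Mouhot, Niebel, Silvestre and Zhu
\cite{L6}. Sharp exponents for special kinetic coefficients are found
in \cite{LMM}, and in \cite{HZ} the estimate is also used to pass to
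the limit in equations with mollified coefficients. The proofs in
\cite{HZ} and \cite{L6} smooth the law by Gaussian convolutions, and
rely on the $X_i$ being constant and the drift linear.
We have not found the estimate in the literature for general
H\"ormander systems, or even for the Heisenberg group.
Theorem \ref{thmLp} covers all such systems. It also tolerates an error
in the equation, which is what processes with jumps require. In the
uniformly nondegenerate case, discrete estimates of related types are
known from \cite{KT}, \cite{Zh} and \cite{ABP}.

Several ideas that we use come from elsewhere. The reduction of the
limit theorem to an occupation estimate is taken from \cite{KL}.
Working with the adjoint equation goes back at least to \cite{FS}.
That the variance of the averaged coefficient, summed over all scales,
is bounded and can pay for the roughness of $\alpha$ is the central
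observation of \cite{HZ} and \cite{L6}. Playing concentration against
a square function along stopping times is familiar from the theory of
elliptic measure \cite{KKPT}. The qualitative part of
Theorem \ref{thmLp} is a relative of the structure theorem of
De Philippis and Rindler \cite{DR} and of its version for Carnot groups
\cite{DGMV}. What we add is a Calder\'on--Zygmund argument with test
functions built from the frozen semigroup (Lemma \ref{key}). It needs
neither convolutions nor a group structure.

We do not obtain explicit values of $q$, and we do not study uniqueness
for \eqref{sde}. The limit theorems are stated and proved in
Section \ref{sec2}. Section \ref{sec3} contains the example, and
Section \ref{sec4} the estimate.

\section{The main results}\label{sec2}

We sum over repeated indices of vectors and matrices, write
$A:B=A^{ij}B^{ij}$, and denote Lebesgue measure by $|\cdot|$.
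The notation $y^n\to y$ always means convergence in $\cD$ to a
\emph{continuous} path.

Each $x^n$ is a semimartingale on its own stochastic basis. Its law is
$\bQ^n$, and $\nu^n$ is the compensator of its jump measure. Write
$$
x^n_t=x^n_0+B^n_t+M^n_t+J^n_t,
$$
where $J^n$ is the sum of the jumps of norm greater than $1$, $B^n$ is
predictable and of locally bounded variation, and $M^n$ is a locally
square integrable martingale. Our first three assumptions are
Assumptions 2.1, 2.2 and 2.4 of \cite{KL}.

\begin{assumption}\label{A1}
There are Borel functions $b^n(t,y)$, $a^n(t,y)$ on
$(0,\infty)\times\cD$, with $a^n$ symmetric and nonnegative, such that
$$
B^n_t=\int_0^t b^n(s,x^n)\,ds,\qquad
\langle M^n\rangle_t=2\int_0^t a^n(s,x^n)\,ds .
$$
If $|y_t|\le r$, then $|b^n(t,y)|+\tr a^n(t,y)\le L(r,t)$, where $L$
increases in $r$ and is locally integrable in $t\in[0,\infty)$.
\end{assumption}

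\begin{assumption}\label{A2}
Borel functions $b(t,x)$ and $a(t,x)=a^*(t,x)\ge0$ and a Borel set
$G\subset(0,\infty)\times\bR^d$ are given. For almost every $t$, if
$y^n\to y$ and $(t,y_t)\notin G$, then $a^n(t,y^n)\to a(t,y_t)$ and
$b^n(t,y^n)\to b(t,y_t)$.
\end{assumption}

\begin{assumption}\label{A3}
$\nu^n((0,T]\times\{|x|\ge\eta\})\to0$ in probability for all
$T,\eta>0$.
\end{assumption}

Let $V_0,\dots,V_m$ be smooth $\bR^e$-valued functions of $z=(t,x)$ on
an open set $O\subset\bR^{1+e}$. Put
$$
X_0=\partial_t+V_0\cdot\nabla_x,\qquad X_i=V_i\cdot\nabla_x,
\quad i=1,\dots,m.
$$
Give $X_0$ weight $2$ and $X_1,\dots,X_m$ weight $1$. The weight
$w(\cdot)$ of a commutator or a product is the sum of the weights of
its entries. By \emph{brackets} we mean $X_1,\dots,X_m$ and all iterated
commutators of $X_0,\dots,X_m$. Thus $X_0$ itself is not a bracket, and
no bracket contains $\partial_t$. We have a \emph{H\"ormander system}
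if the brackets span $\bR^e$ at each point of $O$. It is of
\emph{step} $\kappa$ if those of weight at most $\kappa$ suffice.

Write $Xu=(X_iu)_{i\ge1}$ and $X^2u=(X_iX_ju)_{i,j\ge1}$. For a
symmetric $m\times m$ matrix $\alpha$ and $\beta\in\bR^m$, the operator
\eqref{gen} equals $\partial_t+\sa:\nabla_x^2+\sbb\cdot\nabla_x$, where
$$
\sa(z,\alpha)=\alpha^{ij}V_iV_j^*,\qquad
\sbb(z,\alpha,\beta)=V_0+\alpha^{ij}X_iV_j+\beta^iV_i .
$$

In the next assumption the basic case is that of a single piece
$G^k=G$ and $v(t,x)=x$. It then says that $G$ is a null set, that near
$G$ the generators asymptotically have the form \eqref{gen}, and that
$\alpha$ does not degenerate on $G$.

\begin{assumption}\label{A4}
$G$ is a countable union of Borel sets $G^k$. For each $k$ there are
an open set $U$ with $G^k\subset U\subset(0,\infty)\times\bR^d$; a map
$v:U\to\bR^e$ with $v,v_t,v_x,v_{xx}$ continuous; a H\"ormander system
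on an open set $O\supset\Phi(U)$, where $\Phi(t,x)=(t,v(t,x))$; and
Borel functions $\alpha^n(t,y)=\alpha^{n*}(t,y)\ge0$, $\beta^n(t,y)$.
They have the following properties.

(i) $\Phi(G^k)$ has Lebesgue measure zero in $\bR^{1+e}$.

(ii) For each compact $F\subset U$ there is an integrable function
$L_F(t)$ such that $|\alpha^n(t,y)|+|\beta^n(t,y)|\le L_F(t)$ whenever
$(t,y_t)\in F$.

(iii) For almost every $t$, if $y^n\to y$ and $(t,y_t)\in U$, then
$$
v_xa^nv_x^*-\sa(\Phi,\alpha^n)\to0,\qquad
v_t+v_xb^n+a^n:v_{xx}-\sbb(\Phi,\alpha^n,\beta^n)\to0 .
$$
Here $\Phi$ and the derivatives of $v$ are taken at $(t,y^n_t)$, and the
coefficients at $(t,y^n)$. If moreover $(t,y_t)\in G^k$, then the least
eigenvalue of $\alpha^n(t,y^n)$ has a positive lower limit.
\end{assumption}

\begin{theorem}\label{thm1}
Let Assumptions \ref{A1}--\ref{A4} hold and let $\bQ^n\to\bQ$ weakly.
Then $\bQ$ is the law of a solution of \eqref{sde}, and this solution
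satisfies $\int_0^\infty I_G(t,x_t)\,dt=0$ almost surely.
\end{theorem}

\begin{remark}
Take $V_0=0$, let $V_1,\dots,V_e$ be the coordinate vectors, and put
$\alpha^n=v_xa^nv_x^*$, $\beta^n=v_t+v_xb^n+a^n:v_{xx}$. Then the two
differences in (iii) vanish, and we recover Theorem 2.5 of \cite{KL}.
With $v(t,x)=x$ we recover Theorem 2.1 of \cite{KL}.
\end{remark}

\begin{remark}
Suppose that $e=d$ and the brackets fail to span $\bR^d$ at every point
of an open set. On a smaller open set the Lie algebra generated by
$X_0,\dots,X_m$ has constant rank, less than $d+1$. By Frobenius'
theorem, some hypersurface through a point $z_0=(t_0,x_0)$ is tangent to
all these fields. Let $\zeta\ge0$ be a smooth cutoff function equal to
$1$ near $z_0$. Let every $x^n$ be the diffusion that rests at $x_0$
until $t_0$ and then has coefficients $\zeta\sa(\cdot,I)$,
$\zeta\sbb(\cdot,I,0)$. It spends positive time in the part $G$ of the
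hypersurface that lies near $z_0$ in $\{t>t_0\}$. All hypotheses of
Theorem \ref{thm1} other than spanning hold, whatever the values of $b$
on $G$. A wrong choice of these values makes the conclusion false.
\end{remark}

In our second theorem $G$ is open and may be the whole of
$(0,\infty)\times\bR^d$, in which case Assumption \ref{A2} imposes no
convergence. We put $c=(a,b)$ and $c^n=(a^n,b^n)$. A supremum over
$\{z':|z'-z|<0\}$ is understood as the value at $z'=z$.

\begin{assumption}\label{A5}
The set $G$ is open and carries a H\"ormander system of step $\kappa$,
with $e=d$. There are numbers $0\le\varepsilon_n\to0$ and
$0<\gamma<1/(3\kappa-2)$ for which the following holds.

(i) The jumps of $x^n$ do not exceed $\varepsilon_n$ in norm. If
$z=(t,y_t)\in G$, then $c^n(t,y)=c^n(z)$ depends only on $z$.

(ii) There are Borel $\alpha^n(z)=\alpha^{n*}(z)$ and $\beta^n(z)$ such
that on each compact subset of $G$, for some $\delta>0$ and all $n$,
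\begin{gather*}
\delta I\le\alpha^n\le\delta^{-1}I,\qquad|\beta^n|\le\delta^{-1},\\
|a^n-\sa(\cdot,\alpha^n)|+|b^n-\sbb(\cdot,\alpha^n,\beta^n)|
\le\varepsilon_n/\delta .
\end{gather*}

(iii) With $h_n=\varepsilon_n^\gamma$, the functions
$\omega_n(z)=\sup_{|z'-z|<h_n}|c^n(z')-c(z)|$ tend to zero in Lebesgue
measure on compact subsets of $G$.
\end{assumption}

\begin{theorem}\label{thm2}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A5} hold and let
$\bQ^n\to\bQ$ weakly. Then $\bQ$ is the law of a solution of
\eqref{sde}.
\end{theorem}

\begin{remark}
If $\varepsilon_n=0$, then (iii) is plain convergence in measure.
In the presence of jumps some positive $h_n$ is needed. Let $x^n$ jump
by $\pm1/n$ on $n^{-1}\mathbb Z$, each at rate $n^2$. We may put $a^n=1$
on the lattice and $a^n=2$ off it. If $nh_n\to0$, then (iii) holds with
$a=2$, while the limit process has $a=1$. Thus for $\kappa=1$ the range
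$\gamma<1$ cannot be extended to any $\gamma>1$. We make no claim of
sharpness for $\kappa>1$.
\end{remark}

We turn to the proofs, in which Theorem \ref{thmLp} is used as a known
result. Assumption \ref{A3} holds in both theorems. Therefore $\bQ$ is
carried by continuous paths, and we can realize all the processes on one
probability space so that $x^n\to x$ locally uniformly almost surely
(see \cite[Section 2]{KL}). By Lemma 2.2 of \cite{KL}, for
$u\in C_0^\infty(\bR^{d+1})$, bounded continuous $f$, and
$t_1\le\dots\le t_k\le s\le t$,
\begin{multline}\label{mart}
Ef(x_{t_1},\dots,x_{t_k})[u(t,x_t)-u(s,x_s)]\\
=\lim_{n\to\infty}Ef(x^n_{t_1},\dots,x^n_{t_k})
\int_s^t(u_t+a^n:u_{xx}+b^n\cdot u_x)\,dp,
\end{multline}
where the derivatives of $u$ are taken at $(p,x^n_p)$ and the
coefficients at $(p,x^n)$.

\begin{lemma}\label{ident}
If $c^n(t,x^n)\to c(t,x_t)$ in measure $P\times dt$ on bounded time
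intervals, then $\bQ$ is the law of a solution of \eqref{sde}.
\end{lemma}

\begin{proof}
By Assumption \ref{A1}, the function $c(t,x_t)$ is locally integrable in
$t$, and the integrand in \eqref{mart} is dominated by $NL(r,p)$ with
$N,r$ depending only on $u$. Passing to the limit, we see that $x$
solves the martingale problem for $(a,b)$. Hence it solves \eqref{sde}
on an extension of the probability space \cite[Section 4.5]{SV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $k$ and $0\le\chi\in C_0^\infty(U)$. It suffices to show that
\begin{equation}\label{zero}
E\int_0^\infty(\chi I_{G^k})(t,x_t)\,dt=0 .
\end{equation}
Indeed, then $(t,x_t)\notin G$ almost everywhere, and
Assumption \ref{A2} allows us to apply Lemma \ref{ident}.

Take a compact $F\subset U$ whose interior contains $\supp\chi$. The
processes $I_F(t,x^n_t)(a^n,b^n,\alpha^n,\beta^n)(t,x^n)$ are dominated
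by an integrable function of $t$. Along a subsequence they converge
weakly in $L_1(P\times dt)$ to some
$(\bar a,\bar b,\bar\alpha,\bar\beta)$. By Mazur's lemma, convex
combinations of their tails converge almost everywhere. So
$\bar a,\bar\alpha\ge0$, and almost everywhere on
$\{(t,x_t)\in\supp\chi\}$ we have
\begin{equation}\label{bar}
v_x\bar av_x^*=\sa(\Phi,\bar\alpha),\qquad
v_t+v_x\bar b+\bar a:v_{xx}=\sbb(\Phi,\bar\alpha,\bar\beta),
\end{equation}
with $\bar\alpha$ positive definite if also $(t,x_t)\in G^k$.
From \eqref{mart} with $f=1$, $s=0$ and large $t$ we get
$$
E\int_0^\infty(u_t+\bar a:u_{xx}+\bar b\cdot u_x)(t,x_t)\,dt=0
$$
for smooth $u$ supported in the interior of $F$. By approximation this
holds if only $u,u_t,u_x,u_{xx}$ are continuous.

Substitute $u=\chi\,\psi(\Phi)$, where $\psi\in C_0^\infty(O)$. By
\eqref{bar} the integrand equals
$$
\chi(X_0\psi+\bar\alpha:X^2\psi+\bar\beta\cdot X\psi)
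+2\bar a\chi_x\cdot(\psi(\Phi))_x
+\psi\,(\chi_t+\bar a:\chi_{xx}+\bar b\cdot\chi_x).
$$
The middle term is at most
$2(\bar a\chi_x\cdot\chi_x)^{1/2}(\bar\alpha X\psi\cdot X\psi)^{1/2}$
in absolute value. Define a measure $\mu$ on $O$ and a function
$\alpha\in L_1(\mu)$ by
$$
\mu(\Gamma)=E\int_0^\infty\chi I_\Gamma(\Phi)\,dt,\qquad
\int_\Gamma\alpha\,d\mu=E\int_0^\infty\bar\alpha\,\chi I_\Gamma(\Phi)\,dt,
$$
with $\chi$ and $\Phi$ taken at $(t,x_t)$. We have just shown that
\eqref{adj} holds with $\varepsilon=0$ and a finite measure $\nu$.

Let $S\supset\Phi(G^k)$ be a Borel null set, and let $\Gamma$ be the set
where $\alpha$ is not positive definite. By Theorem \ref{thmLp}(i),
$\mu(S\setminus\Gamma)=0$. Choose a Borel unit vector field $\xi$ on
$\Gamma$ with $\alpha\xi\cdot\xi\le0$. Then
$$
E\int_0^\infty\chi I_\Gamma(\Phi)\,\bar\alpha\xi(\Phi)\cdot\xi(\Phi)\,dt\le0 .
$$
The integrand is nonnegative. It is positive when $(t,x_t)\in G^k$,
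$\chi>0$ and $\Phi\in\Gamma$, so this event is negligible too.
This proves \eqref{zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take a continuous $\zeta$ with compact support in $G$ and
$0\le\zeta\le1$. Take a compact neighborhood $F$ of $\supp\zeta$ and an
open $O\supset F$ with compact closure in $G$, say
$O\subset(0,T)\times\{|x|<R\}$. For Borel $\Gamma\subset O$ let
$\mu^n(\Gamma)=E\int_0^TI_\Gamma(t,x^n_t)\,dt$.

Let $\varepsilon_n\le1$ and apply It\^o's formula to
$u\in C_0^\infty(O)$ on the original stochastic basis. The Taylor
remainder of a jump $y$ is at most
$N\|u\|_3|y|^3I_{|x^n_{t-}|\le R+1}$, where $\|u\|_3$ is defined in
Section \ref{sec4}. Moreover,
$$
\int_0^T\!\!\int|y|^3I_{|x^n_{t-}|\le R+1}\,\nu^n(dt\,dy)
\le2\varepsilon_n\int_0^TL(R+1,t)\,dt .
$$
Together with Assumption \ref{A5}(ii) this gives
$$
\Big|\int(X_0u+\alpha^n:X^2u)\,d\mu^n\Big|
\le N\int|Xu|\,d\mu^n+N\varepsilon_n\|u\|_3 .
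$$
After division by a constant, Theorem \ref{thmLp}(ii) applies. For Borel
$f\ge0$ vanishing outside $F$ it yields
\begin{equation}\label{pre}
E\int_0^Tf(t,x^n_t)\,dt\le N\|f^{[h_n]}\|_{L_q},
\end{equation}
with $N,q$ independent of $n$. Letting $n\to\infty$, we get \eqref{kr}
for the limit process, first for continuous $f$ supported in $F$ and
then for Borel $f$ vanishing outside $\supp\zeta$.

The $c^n$ are uniformly bounded on $O$. Hence $c$ is essentially bounded
on $F$, and $\omega_n\to0$ in $L_q(F)$. Let $\tilde c$ be continuous on
$\bR^{d+1}$. For large $n$,
$$
(\zeta|c^n-\tilde c|)^{[h_n]}\le I_F\big(\omega_n+|c-\tilde c|+o(1)\big).
$$
By \eqref{pre} and \eqref{kr},
\begin{multline*}
\varlimsup_{n\to\infty}E\int_0^T(\zeta|c^n-\tilde c|)(t,x^n_t)\,dt
+E\int_0^T(\zeta|c-\tilde c|)(t,x_t)\,dt\\
\le N\|c-\tilde c\|_{L_q(F)} .
\end{multline*}
The right side can be made arbitrarily small, while $\zeta$ and
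$\tilde c$ are continuous. So $c^n(t,x^n)\to c(t,x_t)$ in measure on
$\{\zeta(t,x_t)>0\}$, and therefore on $\{(t,x_t)\in G\}$, for bounded
$t$. On the complement Assumption \ref{A2} applies, and
Lemma \ref{ident} completes the proof.
\end{proof}

\section{An example of a walk with a heading}\label{sec3}

A particle in the plane has position $(x^1,x^2)$ and heading $x^3$. It
can step forward or backward and it can turn, but it cannot move
sideways. Put
$$
V_0=0,\qquad V_1=(\cos x^3,\sin x^3,0),\qquad V_2=(0,0,1).
$$
Let $x^n$ be the Markov process in $\bR^3$ that jumps from $x$ to each of
the points $x\pm V_i(x)/n$ at rate $n^2p^n_i(t,x)$, $i=1,2$.

\begin{theorem}
Let $p_1,p_2$ be Borel functions of $(t,x)$ with values in
$[\delta,\delta^{-1}]$, and let $x^n_0$ converge in law. Assume one of
the following:

(a) $p^n_i=p_i$, and $p_i(t,\cdot)$ is continuous at $x$ for all $(t,x)$
outside a Borel null set $G$;

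(b) on each cell of the cubic grid of mesh $n^{-1/5}$ in
$[0,\infty)\times\bR^3$, the function $p^n_i$ equals the mean of $p_i$
over that cell.

Then the sequence $\bQ^n$ is precompact, and each limit point is the law
of a solution of
$$
dx_t=\sqrt{2p_1(t,x_t)}\,V_1(x_t)\,dw^1_t
+\sqrt{2p_2(t,x_t)}\,V_2(x_t)\,dw^2_t .
$$
\end{theorem}

\begin{proof}
We have $b^n=0$ and $a^n=p^n_1V_1V_1^*+p^n_2V_2V_2^*$, and the jumps
have size $\varepsilon_n=1/n$. Precompactness follows from
\cite[Theorem 3.2]{KL}. The commutator $[X_2,X_1]$ has components
$(-\sin x^3,\cos x^3,0)$, so the system is of step $2$. Since
$X_1V_1=X_2V_2=0$, we have $a^n=\sa(\cdot,\alpha^n)$ and
$b^n=\sbb(\cdot,\alpha^n,0)$ with
$\alpha^n=\operatorname{diag}(p^n_1,p^n_2)$.
In case (a), Theorem \ref{thm1} applies with $v(t,x)=x$.

In case (b), take $G=(0,\infty)\times\bR^3$ and
$\gamma=2/9\in(1/5,1/4)$. The cell means converge to $p_i$ locally in
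measure. The points within $n^{-\gamma}$ of a face of the grid occupy a
vanishing fraction of each cell. Hence Assumption \ref{A5}(iii) holds,
and Theorem \ref{thm2} applies. Finally, the displayed equation and
\eqref{sde} have the same martingale problem.
\end{proof}

Here $\det a^n\equiv0$, so Theorem 2.1 of \cite{KL} says nothing if $G$
is the set of discontinuities and has a nonempty section for a positive
measure of times. In case (b) the limit coefficients may be
discontinuous everywhere. Since $V_1$ is not constant, the kinetic
estimates do not cover this model either.

\section{An $L_p$ estimate for H\"ormander systems}\label{sec4}

Fix a H\"ormander system on an open set $O\subset\bR^{1+d}$. Let
$\|u\|_3$ be the supremum of the absolute values of $u$ and of its
derivatives in $x$ up to order three. For $f\ge0$ put
$f^{[h]}(z)=\sup_{|z'-z|<h}f(z')$ and $f^{[0]}=f$.

\begin{theorem}\label{thmLp}
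Let $\mu,\nu$ be finite nonnegative Borel measures on $O$, let
$\alpha\in L_1(\mu)$ be a Borel function with values in symmetric
$m\times m$ matrices, and let $\varepsilon\ge0$. Put
$\Lambda(u)=\int(X_0u+\alpha:X^2u)\,d\mu$ and suppose that
\begin{equation}\label{adj}
|\Lambda(u)|\le\int(|u|+|Xu|)\,d\nu+\varepsilon\|u\|_3
\qquad\forall u\in C_0^\infty(O).
\end{equation}

(i) If $\varepsilon=0$, then the restriction of $\mu$ to the set where
$\alpha$ is positive definite is absolutely continuous.

(ii) Let the system be of step $\kappa$, let
$\delta I\le\alpha\le\delta^{-1}I$ and $\mu(O)+\nu(O)\le1$. Let
$F\subset O$ be compact and $0<\gamma<1/(3\kappa-2)$. There exist
$q,N<\infty$, depending only on the system, $O$, $F$, $\delta$ and
$\gamma$, such that
$$
\int_Ff\,d\mu\le N\|f^{[h]}\|_{L_q(\bR^{1+d})}
$$
for all Borel $f\ge0$ and all $h\in[0,1]$ with
$\varepsilon\le h^{1/\gamma}$.
\end{theorem}

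The case $\varepsilon=h=0$ gives \eqref{kr}, for $f$ supported in $F$,
for every It\^o process whose coefficients in a bounded
$O\subset(0,\infty)\times\bR^d$ are $\sa(\cdot,\alpha_t)$ and
$\sbb(\cdot,\alpha_t,\beta_t)$, with
$\delta I\le\alpha_t\le\delta^{-1}I$ and $\beta_t$ bounded. One takes
for $\mu$ the occupation measure and for $\alpha$ the conditional mean
of $\alpha_t$.

We first localize the problem and recall the facts about smooth operators
that we need. Then we construct coverings adapted to the level sets of
$\mu$ and compare two consecutive levels in Lemma \ref{key}. Both parts
of the theorem follow from that lemma.

\subsection*{Localization}
Both assertions are local. Let $D$ be a small open cube with closure in
$O$, on which the system has some step $\kappa$, and let
$0\le\chi\in C_0^\infty(D)$. By applying \eqref{adj} to $\chi u$ we see
that $\chi\mu$ satisfies \eqref{adj} for all $u\in C_0^\infty(\bR^{1+d})$,
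with $N\varepsilon$ in place of $\varepsilon$ and
$NI_{\supp\chi}(\nu+(1+|\alpha|)\mu)$ in place of $\nu$.

Take $\xi,\xi'\in C_0^\infty(D)$ with $\xi'=1$ near $\supp\chi$ and
$\xi=1$ near $\supp\xi'$. Replace each $V_i$ with $\xi V_i$, add the $d$
fields $(1-\xi')\partial_{x^k}$, and extend all these fields periodically
from $D$. Extend $\alpha$ by an identity block. Nothing changes near
$\supp\chi$, and the new system is of step $\kappa$ everywhere.

After division by a constant we may therefore assume that the system is
periodic on $O=\bR^{1+d}$, and that $\nu$ and
$$
\pi:=(1+|\alpha|)\mu
$$
are supported in $D$ and have mass at most one. Constants $N$ depend only
on the system, $D$, and in part (ii) on $\delta$, unless stated otherwise.

\subsection*{Known facts}
Let $\cY$ consist of $X_0$ and the brackets of weight at most $\kappa$.
Let $\rho(z,z')$ be the infimum of those $r$ for which $z$ and $z'$ can be
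joined in unit time by a path with velocity $\sum_{Y\in\cY}c_Y(s)Y$,
$|c_Y|\le r^{w(Y)}$. This is a metric. We write $B(z,r)$ for its open
balls and $HB$ for the concentric ball with $H$ times the radius of $B$.
Directly from the definition, the time coordinate on $B(z,r)$ differs
from that of $z$ by less than $r^2$, and
\begin{equation}\label{osc}
\osc_{B(z,r)}f\le2\sum_{Y\in\cY}r^{w(Y)}\sup|Yf| .
\end{equation}
The following results are uniform in space because of periodicity.

(A) By \cite{NSW}, $\rho$ is continuous, and there are $Q,N_0$ such that
$|z-z'|\le N_0\rho(z,z')$ if $\rho(z,z')\le1$, and
$$
|B(z,r)|\ge r^Q/N_0,\qquad|B(z,R)|\le N_0(R/r)^Q|B(z,r)|,
\qquad0<r\le R\le1 .
$$

(B) By \cite{NS}, for each sufficiently small ball $B$ of radius $r$ there
is $\zeta_B\in C_0^\infty(2B)$ with $0\le\zeta_B\le1$ and $\zeta_B=1$ on
$B$, such that $|Z\zeta_B|\le N_Zr^{-w(Z)}$ for each product $Z$ of the
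fields $X_0,\dots,X_m$.

(C) Let $a$ be a constant positive definite $m\times m$ matrix. Let $P_s$
be the semigroup of the diffusion in $\bR^{1+d}$ with generator
$\cA=X_0+a:X^2$. The time coordinate of this diffusion grows at unit
speed. Since $\cA^*1$ is bounded, the $P_s$, $s\le1$, are uniformly
bounded in $L_1$ and $L_2$. Every bracket is a combination, with smooth
periodic coefficients, of brackets of weight at most $\kappa$. This is
the UFG condition of Kusuoka and Stroock. Their integration by parts
formula (\cite{KS}, \cite{Ku}) and the Cauchy--Schwarz inequality give,
for each product $Z$ of brackets,
\begin{equation}\label{KS}
|ZP_sf|\le N(a,Z)\,s^{-w(Z)/2}(P_sf^2)^{1/2},
\qquad0<s\le1,\quad f\in C_b^\infty .
\end{equation}

(D) The local estimate of Rothschild and Stein (\cite{RS}; see also
\cite{BZ}), summed over the periods, gives for smooth $v$
\begin{equation}\label{RS}
\|X^2v\|_{L_2}\le N(a)(\|\cA v\|_{L_2}+\|v\|_{L_2}).
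\end{equation}

\subsection*{Coverings}
Let $0<\ell\le\ell_0$ and $\lambda\ge\lambda_0$. The numbers $\ell_0$ and
$1/\lambda_0$ depend only on the system, and are so small that (A) and
(B) apply to all the balls used below.

Call $B=B(y,s)$ \emph{$\lambda$-heavy} if $\ell\le s\le1$ and
$\pi(B)>\lambda|B|$. In that case $s\le(N_0/\lambda)^{1/Q}$. Let
$\Omega_\lambda$ be the union of all $\lambda$-heavy balls. By Vitali's
covering lemma, for any family of $\lambda$-heavy balls and any $H\ge1$
for which the balls $5HB$ have radii at most one,
\begin{equation}\label{vit}
\Big|\bigcup HB\Big|\le NH^Q\lambda^{-1}\pi\Big(\bigcup B\Big).
\end{equation}

Define
$$
r_\lambda(z)=\tfrac1{10}\max\Big(\ell,\
\sup\{3s-\rho(z,y):B(y,s)\text{ is $\lambda$-heavy}\}\Big).
$$
This function is Lipschitz with constant $1/10$ in the metric $\rho$.
Choose a maximal disjoint family of balls $B(z_j,r_j/4)$ with
$r_j=r_\lambda(z_j)$, and put $B_j=B(z_j,r_j)$. By maximality the $B_j$
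cover the space. On $2B_j$ we have $|r_\lambda-r_j|\le r_j/5$, so by (A)
the balls $2B_j$ form a locally finite family with bounded overlap. Hence
$\varphi_j=\zeta_{B_j}/\sum_i\zeta_{B_i}$ is a partition of unity with
$|Z\varphi_j|\le N_Zr_j^{-w(Z)}$. The ball $10B_j$ is not
$\lambda$-heavy, since otherwise $10r_j\ge30r_j$. Therefore
\begin{equation}\label{light}
\pi(10B_j)\le N\lambda|B_j| .
\end{equation}

Call $j$ \emph{active} if $r_j>\ell/10$. Since $r_\lambda>\ell/5$ on
$\Omega_\lambda$, the index $j$ is active whenever $2B_j$ meets
$\Omega_\lambda$. If $j$ is active, some heavy ball $\hat B_j=B(y,s)$
satisfies $3s-\rho(z_j,y)>5r_j$. Then
\begin{equation}\label{hat}
r_j<s,\qquad\rho(z_j,y)<3s,\qquad2B_j\subset5\hat B_j .
\end{equation}
Thus there are finitely many active indices, they have
$r_j\le N\lambda^{-1/Q}$, and by \eqref{vit}
\begin{equation}\label{sum}
\lambda\sum_{j\text{ active}}|B_j|\le N\pi(\Omega_\lambda).
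\end{equation}

Now let $K$ be so large that $A:=(K/N_0)^{1/Q}\ge100$. We mark with a
prime the objects constructed for the level $K\lambda$, such as
$\Omega'=\Omega_{K\lambda}$, $B'_k$, $r'_k$, $\varphi'_k$. The index $k$
always refers to that level.

Let $k$ be active, and let $s_k$ be the radius of $\hat B'_k$. By (A),
the ball $A\hat B'_k$ is $\lambda$-heavy. So on $5\hat B'_k$, which lies
in $\Omega_\lambda$, we have $10r_\lambda\ge2As_k$. On $2B_j$ we have
$10r_\lambda\le12r_j$. Consequently, if $k$ is active and $2B'_k$ meets
$2B_j$, then
\begin{equation}\label{two}
j\text{ is active}\qquad\text{and}\qquad r'_k<s_k\le6r_j/A .
\end{equation}

The next lemma says that little of the mass in $B_j$ reaches the next
level, unless the means of $\alpha$ over the balls of that level are far
from a constant.

\begin{lemma}\label{key}
Let $a$ be a positive definite matrix and $\theta\in(0,1)$. There exist
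$C=C(a,\theta)$ and $K_0=K_0(a,\theta)$ with the following property. For
$K\ge K_0$, $\lambda\ge\lambda_0$, $\ell\le\ell_0$ and each active $j$,
there is $u_j\in C_0^\infty(2B_j)$ such that
\begin{gather}
|u_j|+|Xu_j|\le C\lambda^{-1/Q},\qquad
\|u_j\|_3\le C\ell^{2-3\kappa},\label{ubd}\\
\int_{\Omega'}\varphi_j\,d\mu\le\Lambda(u_j)+\theta\lambda|B_j|
+C\sum_k\Big|\int\varphi_j\varphi'_k(\alpha-a)\,d\mu\Big| .\label{step}
\end{gather}
\end{lemma}

It is essential that $C$ does not depend on $K$.

\begin{proof}
We drop the index $j$. Let $H\ge10$ be a large number, to be chosen
depending only on $a$ and $\theta$, and suppose that $A\ge100H^5$ and
$K\ge H^{6Q+4}$. In this proof $N$ may depend on $a$, but not on $H$ or
$K$. We consider only those $k$ for which $2B'_k$ meets $2B$, and we let
$J$ be the set of the active ones. The balls $B'_k$, $k\in J$, cover
$\Omega'\cap2B$. If $J$ is empty, take $u=0$. Otherwise \eqref{two} gives
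$\ell/10\le r'_k\le6r/A$ for all the $k$ considered, active or not.

\emph{Step 1. The test function.} Put
$$
g=1-\prod_{k\in J}(1-\zeta_{H^2B'_k}).
$$
Then $0\le g\le1$, and $g=1$ on $H^2B'_k$ for $k\in J$. By \eqref{hat}
and \eqref{two}, the support of $g$ lies both in $3B$ and in
$\bigcup_{k\in J}3H^2\hat B'_k$, and $\hat B'_k\subset3B$ for $k\in J$.
Hence \eqref{vit} and \eqref{light} yield
\begin{equation}\label{g}
\int g\,dz\le NH^{2Q}|B|/K .
\end{equation}
With $\sigma_0=H\ell/10$, so that $\ell\le\sigma_0\le rH^{-4}$, define
$$
W_\sigma=\int_{\sigma^2}^{16r^2}P_sg\,ds,\qquad
v=-W_{\sigma_0},\qquad u=2\varphi v .
$$
We have $\cA W_\sigma=P_{16r^2}g-P_{\sigma^2}g$. A shift of time by
$16r^2$ takes $2B$ beyond the time range of $3B$. Therefore
$P_{16r^2}g=0$ on $2B$, and
\begin{equation}\label{Av}
\cA v=P_{\sigma_0^2}g\quad\text{on }2B .
\end{equation}
By \eqref{KS} and Leibniz' rule, for each product $Z$ of brackets,
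$$
|Zu|\le N_Z\int_{\ell^2}^{16r^2}s^{-w(Z)/2}\,ds .
$$
Each derivative in $x$ of order at most three is a combination, with
bounded coefficients, of such products of weight at most $3\kappa$. This
proves \eqref{ubd}.

\emph{Step 2. Oscillation of $W_\sigma$.} We claim that on any ball of
radius $R\le\sigma\le4r$,
\begin{equation}\label{oscW}
\osc W_\sigma\le NRr,\qquad\osc X^2W_\sigma\le NR/\sigma .
\end{equation}
Let $Z$ be $1$ or an entry of $X^2$, and let $w=w(Z)$. For a bracket
$Y\in\cY$, by \eqref{KS},
$$
R^{w(Y)}|YZW_\sigma|\le NR\int_{\sigma^2}^{16r^2}s^{-(w+1)/2}\,ds .
$$
For the remaining field we write
$$
X_0ZW_\sigma=[X_0,Z]W_\sigma-Z(a:X^2W_\sigma)+Z(P_{16r^2}g-P_{\sigma^2}g).
$$
The first two terms are combinations of products of brackets of weight
$w+2$ applied to $W_\sigma$. After multiplication by $R^2$ they obey the
previous bound. The last term is at most $N\sigma^{-w}$. Now
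\eqref{oscW} follows from \eqref{osc}.

\emph{Step 3. The functions $v$ and $Xv$ are small.} Let $z\in2B$ and
$\sigma=rH^{-4}$. We have $|v+W_\sigma|\le\sigma^2$. Compare
$W_\sigma(z)$ with its mean over $B(z,\sigma)$ and use \eqref{oscW},
\eqref{g} and (A). This gives
$$
|v(z)|\le Nr^2H^{-4}+\frac{Nr^2}{|B(z,\sigma)|}\int g\,dz
\le Nr^2(H^{-4}+H^{6Q}/K)\le Nr^2H^{-4}.
$$
Since $(P_sg^2)^{1/2}\le(P_sg)^{1/4}$, it follows from \eqref{KS} and
H\"older's inequality that
$$
|Xv(z)|\le N\Big(\int_0^{16r^2}s^{-2/3}ds\Big)^{3/4}|v(z)|^{1/4}\le Nr/H .
$$

\emph{Step 4. Behavior on the small balls.} We show that
\begin{equation}\label{small}
\osc_{2B'_k}X^2v\le N/H\quad\text{for all }k,\qquad
P_{\sigma_0^2}g\ge1/2\quad\text{on }2B'_k,\ k\in J .
\end{equation}
Put $\sigma=Hr'_k$. By \eqref{oscW}, the oscillation of $X^2W_\sigma$ on
$2B'_k$ is at most $N/H$. If $k$ is not active, then $\sigma=\sigma_0$,
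and there is nothing more to prove.

Let $k\in J$, and let $\zeta$ be the cutoff function of the ball
$(H^2/2)B'_k$. Then $\zeta\le g$, and $\zeta=1$ on $2B'_k$. So on
$2B'_k$,
$$
P_s(1-g)\le P_s(1-\zeta)\le s\sup|\cA\zeta|\le Ns(H^2r'_k)^{-2}.
$$
For $s=\sigma_0^2\le\sigma^2$ the right side is at most $N/H^2$. This
gives the second assertion if $H$ is large. Applying \eqref{KS} to $1-g$,
we also get on $2B'_k$
$$
|X^2(v+W_\sigma)|\le\int_{\sigma_0^2}^{\sigma^2}|X^2P_s(1-g)|\,ds
\le\frac N{H^2r'_k}\int_0^{\sigma^2}s^{-1/2}\,ds\le\frac NH .
$$
This proves \eqref{small}.

\emph{Step 5. Conclusion.} By \eqref{Av},
\begin{multline*}
\Lambda(\varphi v)=\int\varphi P_{\sigma_0^2}g\,d\mu
+\int\varphi(\alpha-a):X^2v\,d\mu\\
+\int\big[v(X_0\varphi+\alpha:X^2\varphi)+2\alpha X\varphi\cdot Xv\big]\,d\mu .
\end{multline*}
By \eqref{small}, the first term on the right is at least
$\frac12\int_{\Omega'}\varphi\,d\mu$. By Step 3 and \eqref{light}, the
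third is at most $N\lambda|B|/H$ in absolute value.

For the second term, let $T_k$ be the Lebesgue mean of $X^2v$ over
$B'_k$, and let $b_k=\int\varphi\varphi'_k(\alpha-a)\,d\mu$. By
\eqref{small} and \eqref{light},
$$
\Big|\int\varphi(\alpha-a):X^2v\,d\mu\Big|
\le N\lambda|B|/H+\sum_k|T_k||b_k| .
$$
Inequality \eqref{light} at the level $K\lambda$ gives
$|b_k|\le NK\lambda|B'_k|$. Using the bounded overlap of the $B'_k$, then
\eqref{RS}, and then \eqref{g}, we obtain
$$
\sum_k|T_k|^2|b_k|\le NK\lambda\|X^2v\|_{L_2}^2
\le NK\lambda\|g\|_{L_2}^2\le NH^{2Q}\lambda|B| .
$$
The factor $K$ has canceled. By Young's inequality,
$$
\sum_k|T_k||b_k|\le\lambda|B|/H+NH^{2Q+1}\sum_k|b_k| .
$$
Altogether,
$$
\int_{\Omega'}\varphi\,d\mu\le\Lambda(u)+N\lambda|B|/H+NH^{2Q+1}\sum_k|b_k| .
$$
Choosing $H$ with $N/H\le\theta$, we arrive at \eqref{step}.
\end{proof}

We use the lemma as follows. Let $\theta$ and a compact set $\mathcal K$
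of positive definite matrices be given. Finitely many of the open sets
$\{a':C(a,\theta)|a'-a|<\theta\}$, $a\in\mathcal K$, cover $\mathcal K$.
We use only the centers $a$ of these sets, and denote by $C$ and $K_0$
the largest of the corresponding constants. The supports of the $u_j$
have bounded overlap. So by \eqref{adj} and \eqref{ubd}, for any set of
active indices and any choice of centers,
\begin{equation}\label{err}
\Lambda\Big(\sum_ju_j\Big)\le NC(\lambda^{-1/Q}+\varepsilon\ell^{2-3\kappa}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmLp}(i)]
By Lusin's theorem, it suffices to prove that $\mu(S)=0$ if $S$ is
compact, $|S|=0$, and the restriction of $\alpha$ to $S$ is continuous
and positive definite. Fix $\theta$, and take $\mathcal K=\alpha(S)$ and
$K=K_0$. For each active $j$ such that $2B_j$ meets $S$, choose
$y_j\in S\cap2B_j$ and a center $a_j$ with
$C(a_j,\theta)|\alpha(y_j)-a_j|<\theta$. Summing \eqref{step} over these
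$j$ and using \eqref{sum} and \eqref{err}, we get
$$
\mu(S\cap\Omega')\le NC\lambda^{-1/Q}+N\theta
+C\sum_j\int\varphi_j|\alpha-\alpha(y_j)|\,d\mu .
$$
The last sum tends to zero as $\lambda\to\infty$, uniformly in $\ell$.
Indeed, the balls $2B_j$ have Euclidean diameter at most
$\eta=N\lambda^{-1/Q}$. The integrals over $S$ are small by uniform
continuity. The rest is bounded by a constant times
$\pi(S^\eta\setminus S)$, where $S^\eta$ is the closed
$\eta$-neighborhood of $S$.

As $\ell\downarrow0$ with $\lambda$ fixed, $\Omega'$ increases. Let $S_0$
be the part of $S$ that is never covered. Every ball $B$ of radius at
most one centered in $S_0$ satisfies $\pi(B)\le K\lambda|B|$. By Vitali's
lemma, $\pi(S_0)\le NK\lambda|\Gamma|$ for every open $\Gamma\supset S$,
and so $\pi(S_0)=0$. Letting $\ell\to0$ and then $\lambda\to\infty$, we
obtain $\mu(S)\le N\theta$, where $N$ is independent of $\theta$. Hence
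$\mu(S)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLp}(ii)]
Now $\mu\le\pi\le N\mu$, and we take
$\mathcal K=\{\delta I\le a\le\delta^{-1}I\}$. Let $\alpha_j$,
$\alpha'_k$ and $\alpha_{jk}$ be the means of $\alpha$ with respect to
$\varphi_j\mu$, $\varphi'_k\mu$ and $\varphi_j\varphi'_k\mu$. A mean with
respect to the zero measure is taken to be $I$. All these means belong to
$\mathcal K$. Put $\mu_{jk}=\int\varphi_j\varphi'_k\,d\mu$,
$M(\lambda)=\mu(\Omega_\lambda)$, and
$$
\Sigma(\lambda)=\sum_{j\text{ active}}\int\varphi_j|\alpha-\alpha_j|^2d\mu,
\qquad
\Delta=\sum_{j\text{ active}}\sum_k\mu_{jk}|\alpha_{jk}-\alpha_j|^2 .
$$
By \eqref{light} and \eqref{sum},
\begin{equation}\label{SM}
\sum_{j\text{ active}}\int\varphi_j\,d\mu\le NM(\lambda),\qquad
\Sigma(\lambda)\le NM(\lambda).
\end{equation}

First we show that $\Delta$ almost telescopes. Let $k$ be active. By
\eqref{two} and \eqref{osc}, each $\varphi_j$ oscillates by at most $N/A$
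on $2B'_k$, and only active $j$ are nonzero there. A bounded number of
the $\varphi_j$ are nonzero at the center of $B'_k$. Hence
$\sum_j\inf_{2B'_k}\varphi_j\ge1-N/A$. Since a mean minimizes the
quadratic deviation,
\begin{align*}
\Sigma(\lambda)-\Delta
&=\sum_{j\text{ active}}\sum_k\int\varphi_j\varphi'_k|\alpha-\alpha_{jk}|^2d\mu\\
&\ge\sum_{k\text{ active}}\Big(\sum_j\inf_{2B'_k}\varphi_j\Big)
\int\varphi'_k|\alpha-\alpha'_k|^2d\mu
\ge(1-N/A)\Sigma(K\lambda).
\end{align*}
As $\Sigma(K\lambda)\le NM(K\lambda)\le NM(\lambda)$, this gives
\begin{equation}\label{tel}
\Delta\le\Sigma(\lambda)-\Sigma(K\lambda)+N_1A^{-1}M(\lambda).
\end{equation}

Next, for each active $j$ choose a center $a_j$ with
$C(a_j,\theta)|\alpha_j-a_j|<\theta$. The $k$th term of the sum in
\eqref{step} equals $\mu_{jk}|\alpha_{jk}-a_j|$, and
$$
C(a_j,\theta)|\alpha_{jk}-a_j|\le2\theta+C_1|\alpha_{jk}-\alpha_j|^2,
\qquad C_1:=C^2/\theta .
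$$
Summing \eqref{step} and using \eqref{sum}, \eqref{err} and \eqref{SM},
we get
\begin{equation}\label{rec}
M(K\lambda)\le N_2\theta M(\lambda)+C_1\Delta
+NC(\lambda^{-1/Q}+\varepsilon\ell^{2-3\kappa}).
\end{equation}
Here $N_1,N_2$ do not depend on $\theta$ or $K$, and $C_1$ does not depend
on $K$. Fix $\theta$ with $N_2\theta\le1/4$. Then fix $K\ge K_0$ with
$C_1N_1/A\le1/4$. From now on $N$ may depend on these choices and on
$\gamma$.

Put $\Psi=M+C_1\Sigma$. By \eqref{SM}, $M\le\Psi\le NM$. By \eqref{tel}
and \eqref{rec},
$$
\Psi(K\lambda)\le\Psi(\lambda)-\tfrac12M(\lambda)
+N(\lambda^{-1/Q}+\varepsilon\ell^{2-3\kappa}),
$$
and $\Psi-\frac12M\le\eta\Psi$ with a constant $\eta<1$. Iterating from
$\lambda_0$ and using that $M$ is nonincreasing, we find $c_1>0$ such that
\begin{equation}\label{decay}
M(\lambda)\le N(\lambda^{-c_1}+\varepsilon\ell^{2-3\kappa}),
\qquad\lambda\ge\lambda_0 .
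\end{equation}

Let $h>0$ and take $\ell=h\min(\ell_0,1/N_0)$. Then $\rho(z,z')<\ell$
implies $|z-z'|<h$. Also $\varepsilon\ell^{2-3\kappa}\le N\ell^{c_2}$,
where $c_2=1/\gamma+2-3\kappa>0$. The function
$$
\Theta(z)=\mu(B(z,\ell))/|B(z,\ell)|
$$
vanishes outside a fixed bounded set and does not exceed $N_0\ell^{-Q}$.
If $\Theta(z)>\lambda$, then $B(z,\ell)$ is $\lambda$-heavy. So by
\eqref{vit} and \eqref{decay}, for $\lambda_0\le\lambda\le N_0\ell^{-Q}$,
$$
|\{\Theta>\lambda\}|\le|\Omega_\lambda|\le N\lambda^{-1}M(\lambda)
\le N\lambda^{-1}(\lambda^{-c_1}+\lambda^{-c_2/Q}).
$$
It follows that $\|\Theta\|_{L_p}\le N$ for
$p=1+\frac12\min(c_1,c_2/Q)$, and also for all smaller $p\ge1$. The last
observation allows one exponent to serve for finitely many cubes $D$.
By Fubini's theorem and (A),
$$
\int f\,d\mu=\iint\frac{f(y)I_{\rho(z,y)<\ell}}{|B(y,\ell)|}\,dz\,\mu(dy)
\le N\int f^{[h]}\Theta\,dz\le N\|f^{[h]}\|_{L_q},
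$$
where $q=p/(p-1)$.

Finally, if $h=0$, then $\varepsilon=0$, and the last estimate holds with
every positive $h\le1$. Letting $h\downarrow0$, we get the assertion for
continuous $f$ with compact support, and hence for all Borel $f\ge0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP} \'A. Arroyo, P. Blanc, M. Parviainen,
\emph{H\"older regularity for stochastic processes with bounded and
measurable increments}, arXiv:2109.01027.

\bibitem{BZ} M. Bramanti, M. Zhu,
\emph{$L^p$ and Schauder estimates for nonvariational operators
structured on H\"ormander vector fields with drift},
Anal. PDE 6 (2013), 1793--1855.

\bibitem{DGMV} G. De Philippis, A. Gervani, A. Massaccesi, D. Vittone,
\emph{$\mathcal A$-free measures and the Rank-one Theorem in Carnot
groups}, arXiv:2609.25895.

\bibitem{DR} G. De Philippis, F. Rindler,
\emph{On the structure of $\mathcal A$-free measures and applications},
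Ann. of Math. 184 (2016), 1017--1039.

\bibitem{FS} E. B. Fabes, D. W. Stroock,
\emph{The $L^p$-integrability of Green's functions and fundamental
solutions for elliptic and parabolic equations},
Duke Math. J. 51 (1984), 997--1016.

\bibitem{HZ} Z. Hao, X. Zhang,
\emph{Harnack estimates for nondivergence kinetic equations},
arXiv:2609.15534.

\bibitem{JS} J. Jacod, A. N. Shiryaev,
\emph{Limit Theorems for Stochastic Processes}, Springer, 1987.

\bibitem{KKPT} C. Kenig, H. Koch, J. Pipher, T. Toro,
\emph{A new approach to absolute continuity of elliptic measure, with
applications to non-symmetric equations},
Adv. Math. 153 (2000), 231--298.

\bibitem{Kr} N. V. Krylov,
\emph{Controlled Diffusion Processes}, Springer, 1980.

\bibitem{KL} N. V. Krylov, R. Liptser,
\emph{On diffusion approximation with discontinuous coefficients},
Stochastic Process. Appl. 102 (2002), 235--264; arXiv:math/0204289
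(statements are numbered as in the arXiv version).

\bibitem{KT} H.-J. Kuo, N. S. Trudinger,
\emph{Linear elliptic difference inequalities with random coefficients},
Math. Comp. 55 (1990), 37--53.

\bibitem{Ku} S. Kusuoka,
\emph{Malliavin calculus revisited},
J. Math. Sci. Univ. Tokyo 10 (2003), 261--277.

\bibitem{KS} S. Kusuoka, D. Stroock,
\emph{Applications of the Malliavin calculus, Part III},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. 34 (1987), 391--442.

\bibitem{LMM} A. Loher, C. Mooney, C. Mouhot,
\emph{D\"oblin--Fourier cancellation and kinetic Aleksandrov estimates},
arXiv:2610.03083.

\bibitem{L6} A. Loher, C. Mooney, C. Mouhot, L. Niebel, L. Silvestre,
Y. Zhu, \emph{An Aleksandrov estimate for kinetic equations with rough
coefficients}, arXiv:2610.13921.

\bibitem{NS} A. Nagel, E. M. Stein,
\emph{Differentiable control metrics and scaled bump functions},
J. Differential Geom. 57 (2001), 465--492.

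\bibitem{NSW} A. Nagel, E. M. Stein, S. Wainger,
\emph{Balls and metrics defined by vector fields I: Basic properties},
Acta Math. 155 (1985), 103--147.

\bibitem{RS} L. P. Rothschild, E. M. Stein,
\emph{Hypoelliptic differential operators and nilpotent groups},
Acta Math. 137 (1976), 247--320.

\bibitem{SV} D. W. Stroock, S. R. S. Varadhan,
\emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{Zh} X. Zhang,
\emph{A discretized version of Krylov's estimate and its applications},
arXiv:1909.09976.

\end{thebibliography}
\end{document}
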